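\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\BB}{\mathbb B}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}

\begin{document}

\title[Chaos for the compressible Euler equation]
{Chaos and universal dynamics for the compressible Euler equation with a small time periodic outer force in a bounded interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an isentropic gas in a closed tube under a time periodic outer force. Tsuge proved that a time periodic solution exists when the force is small, and proposed asymptotic stability as the next goal. We show that global asymptotic stability is false, and that the long time motion can be as complicated as that of any ordinary differential equation.

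Let the adiabatic exponent be different from $3$. For any inward pointing vector field on a ball of any dimension, there are arbitrarily small smooth periodic forces for which the period map has an exponentially attracting invariant manifold that carries the given dynamics, up to a small error in the Lipschitz norm. The conclusion persists when the force and the mass are perturbed. It yields any number of coexisting stable periodic solutions, chaos on an open set of data with shocks, and horseshoes. Moreover, for every mass and every period, arbitrarily small forces produce many periodic solutions and positive topological entropy.

All the solutions are small and piecewise Lipschitz, with finitely many admissible shocks. The positions of these shocks carry the dynamics.
\end{abstract}

\section{Introduction}
A gas that is shaken periodically in a closed tube loses energy through its shock waves. One expects this loss to erase the initial state, so that the gas ends by following the rhythm of the force. This paper examines that expectation for the equation
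\begin{align}
\begin{cases}
\rho_t+m_x=0,\\
\displaystyle m_t+\Big(\frac{m^2}{\rho}+p(\rho)\Big)_x=F(x,t)\rho,
\end{cases}
\qquad x\in(0,1),\quad t>0,
\label{euler}
\end{align}
with the conditions
\begin{align}
u|_{t=0}=u_0,\qquad m|_{x=0}=m|_{x=1}=0 .
\label{IB}
\end{align}
Here $u=(\rho,m)$ consists of the density and the momentum, $v=m/\rho$ is the velocity, and $p(\rho)=\rho^\gamma/\gamma$. The force $F$ is of class $C^1$ and periodic in $t$. The mass $\bar\rho=\int_0^1\rho\,dx$ is conserved. Throughout the paper we assume
\[
\gamma>1,\qquad\gamma\neq3,
\]
which includes the physical range $1<\gamma\le5/3$.

We first recall earlier work. Periodic shocks in a resonantly driven tube were described by Chester \cite{Ch} through a formal expansion; see \cite{MS} for later developments. For scalar laws, time periodic solutions were obtained in \cite{E,JKM,Ta}. For the system \eqref{euler}--\eqref{IB}, Tsuge \cite{T} constructed a time periodic entropy solution for small $F$, and expressed the hope that his decay estimate would lead to asymptotic stability. Lu, Sawada and Tsuge \cite{LST} then found an attracting bounded region for $F=0$. Periodic flows with friction or with open ends are studied in \cite{QYZ,QWYZ}.

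The scalar theory supports the expectation above. A scalar law with a source $F(x,t)$ is nonexpansive in $L^1$. It may have neutral families of periodic solutions, but it cannot have two asymptotically stable ones with the same mean, nor sensitive dependence on the data. Chaotic shocks have been found numerically in a nonlocal model of detonation \cite{KFR}. We know of no rigorous example of chaos for \eqref{euler}--\eqref{IB}.

Our aim is to show that every finite dimensional dynamics occurs, up to a small error, in \eqref{euler}--\eqref{IB} with a small force. Results of this type go back to Pol\'a\v cik \cite{P} for parabolic equations. They are known for the Boussinesq system \cite{V2} and for the incompressible Euler equation on specially constructed manifolds of high dimension \cite{Tao,TdL}. Here there is no viscosity, the geometry is fixed, and the solutions are discontinuous. Two problems must be solved.
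\begin{itemize}
\item[(P1)] The shocks must damp all but finitely many degrees of freedom, and the remaining ones must obey an equation that we can prescribe.
\item[(P2)] Exact solutions, and their dependence on the data, must be controlled for all time, through infinitely many collisions of shocks.
\end{itemize}
For (P1) we use a force with two parts. A resonant part sustains $N$ shocks and leaves their positions free. A nonresonant part scatters sound from one characteristic family into the other, and so couples these positions. The scattering is analogous to the reflection of sound by an entropy wave in the theory of Majda, Rosales and Schonbek \cite{MRS}. For (P2) we introduce a coordinate intermediate between the Eulerian and Lagrangian ones, in which the characteristic speed of each family is, to first order, independent of the other family. We then expand the period map with remainders that are small in the Lipschitz norm.

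To state the results, set
\[
\theta=\frac{\gamma-1}2,\quad a=\frac{\gamma+1}4,\quad b=\frac{3-\gamma}4\ne0,\quad
w=v+\frac{\rho^\theta-1}{\theta},\quad z=v-\frac{\rho^\theta-1}{\theta}.
\]
The Riemann invariants $w,z$ vanish at the rest state $(1,0)$, where the sound speed is $1$ and a round trip in the tube takes time $2$.

\begin{definition}
A bounded function $u$ with $\inf\rho>0$ is an \emph{entropy weak solution} if the following hold. First, \eqref{euler} and the initial condition hold weakly for compactly supported $C^1$ test functions on $[0,1]\times[0,\infty)$, where the test function for the momentum vanishes at $x=0,1$. Second, $\eta(u)_t+q_\eta(u)_x\le\eta_m(u)F\rho$ in the interior, for every convex entropy $\eta$ with flux $q_\eta$.
\end{definition}

\begin{definition}
Let $\mathcal S_N(\bar\rho)$ be the set of data $u_0$ with mass $\bar\rho$, $\inf\rho_0>0$ and $m_0(0)=m_0(1)=0$, which are Lipschitz except for $N$ jumps, each of them a single admissible shock. Two such data are close in $\mathcal S_N(\bar\rho)$ if their jump points are close and their corresponding pieces, rescaled affinely to $[0,1]$, are close in $W^{1,\infty}$.
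\end{definition}

Let $\BB$ be the closed unit ball of $\R^d$, $d\ge1$. Let $Z(q,\tau)$ be a smooth vector field on $\BB$, of period $1$ in $\tau$, with $q\cdot Z<0$ for $|q|=1$. We denote by $\cT:\BB\to\BB$ the time one map of $dq/d\tau=Z(q,\tau)$.

\begin{theorem}\label{thm:main}
For every such $Z$ and every $\delta>0$, there exist an integer $N$ and constants $C,C_j$ with the following property. For each large integer $n$, put $T=2$ if $Z$ is independent of $\tau$, and $T=2n$ otherwise. There is a smooth force $F_n$ of period $T$, with $\|F_n\|_{C^j}\le C_j/n$ for all $j$, such that, whenever $F$ has period $T$ and
\begin{align}
\|F-F_n\|_{C^1}\le n^{-2},\qquad|\bar\rho-1|\le n^{-4/3},
\label{open}
\end{align}
there is a set $\cU\subset\mathcal S_N(\bar\rho)$, compact in $L^1$, for which (A)--(C) hold.

(A) Each $u_0\in\cU$ generates a global, piecewise Lipschitz, entropy weak solution with $N$ shocks and $|u-(1,0)|\le Cn^{-2/3}$. The period map $\cP u_0=u(\cdot,T)$ is continuous in $L^1$ and maps $\cU$ into the interior of $\cU$ in $\mathcal S_N(\bar\rho)$.

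(B) There is a map $\iota:\BB\to\cU$, bi-Lipschitz for the $L^1$ distance, whose image $\cM$ satisfies $\cP(\cM)\subset\cM$ and
\[
\operatorname{dist}_{L^1}(\cP^ku_0,\cM)\le Ce^{-kT/n}\qquad(u_0\in\cU,\ k\ge0).
\]

(C) The motion on $\cM$ over the time $2n$ satisfies
\[
\big\|\iota^{-1}\circ\cP^{2n/T}\circ\iota-\cT\big\|_{W^{1,\infty}(\BB)}<\delta .
\]
\end{theorem}

Theorem \ref{thm:main} has the following consequences. In them $\cU$ carries the $L^1$ distance.

\begin{theorem}\label{thm:chaos}
For every integer $N_0$ there are $\delta$ and an autonomous field $Z$ such that (i) and (ii) hold, with $T=2$, for all large $n$ and all $F,\bar\rho$ satisfying \eqref{open}.

(i) There are at least $N_0$ distinct solutions of period $2$ and mass $\bar\rho$, each exponentially stable under perturbations in $\cU$.

(ii) The topological entropy of $\cP|_\cM$ is at least $(\log2)/n$. Moreover, there are $\eta_0>0$ and a relatively open set $\cU_1\subset\cU$, with nonempty interior in $\mathcal S_N(\bar\rho)$, such that every $u_0\in\cU_1$ is a limit of data $\tilde u_0\in\cU_1$ with
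\[
\sup_k\|\cP^ku_0-\cP^k\tilde u_0\|_{L^1}\ge\eta_0 .
\]
For a residual set of $u_0\in\cU_1$, the orbit $\cP^ku_0$ does not approach any periodic orbit of $\cP$.

There are also $\delta$ and a time dependent field $Z$ for which (iii) holds, with $T=2n$.

(iii) The map $\cP$ has an invariant set on which it is conjugate to the full shift on two symbols. In particular, it has periodic orbits of every minimal period.
\end{theorem}

The resonance between the mass and the period can be removed. The next theorem applies in particular to the period $1$ and the arbitrary mass considered in \cite{T}.

\begin{theorem}\label{thm:every}
Let $\bar\rho,T,\kappa>0$ and an integer $N_0$ be arbitrary. There is a smooth force of period $T$, with $\|F\|_{L^\infty}\le\kappa$, for which \eqref{euler}--\eqref{IB} has at least $N_0$ distinct entropy weak solutions of period $T$ and mass $\bar\rho$. For the same force and mass, the period map has positive topological entropy on an invariant set of piecewise Lipschitz data which is compact in $L^1$.
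\end{theorem}

\begin{remark}
No smallness condition on $\|F\|_{L^\infty}$ can therefore guarantee that the periodic solution is unique or attracts all solutions. This is not an effect of non-uniqueness for the initial value problem. Our solutions have small total variation and only Lax shocks, they are obtained from a contraction, and they depend continuously on their data.
\end{remark}

\subsection{Outline of the proof (formal argument)}
This subsection only explains the mechanism and is not used in the proof. Reflect the tube to a circle of length $2$, so that $z(x,t)=-w(-x,t)$. Put $y=x-t$ and $\ep=n^{-1/3}$. Our force has a resonant part of size $\ep^4$ and a nonresonant part of size $\ep^3$. The slowly varying part $\ep^2U$ of $aw$ then obeys, approximately,
\begin{align}
\ep^{-2}U_t+\Big(\frac{U^2}2-Q(y)+\ep\bar B(y)U+\frac{\ep b}{4a}\int_0^2K(y,\bar y)U(\bar y)\,d\bar y\Big)_y=0 .
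\label{formal}
\end{align}
The function $Q\ge0$ comes from the resonant part and has $N$ zeros $y_i$. The kernel $K$ and the function $\bar B$ come from the nonresonant part, and $\bar B$ vanishes near each $y_i$.

Without the terms of order $\ep$ in the flux, \eqref{formal} has the attracting steady states $U=\pm\sqrt{2Q}$, with one shock between $y_i$ and $y_{i+1}$. The displacement $s_i$ of this shock is arbitrary. It is determined by the integral of $U$ over $(y_i,y_{i+1})$, and this integral changes only through the flux at $y_i$ and $y_{i+1}$.

The nonlocal term supplies such a flux. We can prescribe each function $K(y_i,\cdot)$, and $U$ depends on $s_j$ only near the $j$-th shock. With $\tau=\ep^3t/2$ we therefore obtain
\begin{align}
\frac{ds_i}{d\tau}=\sum_{j=1}^{N-1}W_{ij}(s_j)\qquad(1\le i\le N-1),
\label{additive}
\end{align}
where the functions $W_{ij}$ are at our disposal. The last shock is fixed by the mass. Finally, every polynomial vector field is the restriction of a system \eqref{additive} to an attracting linear subspace. This last device is familiar from neural network models; compare \cite{V1}.

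In Section 2 we construct exact solutions during one round trip. In Section 3 we estimate the resulting map. Section 4 contains the proofs of the three theorems, and Section 5 lists open problems. An elementary lemma is proved in Appendix A.

\section{Construction of Solutions}
In Sections 2 and 3 we fix $N\ge2$, work on $0\le t\le2$, and take $\ep>0$ small. We solve for the shock curves and the continuous parts together by iteration, as in the local theory of Li and Yu \cite{LY}, but we keep track of the order in $\ep$ of every term.

\subsection{The force}
Set
\[
\ell=2/N,\qquad y_i=(i-\tfrac38)\ell,\qquad\sigma_i=(i+\tfrac18)\ell\qquad(i\in\Z).
\]
The points $\pm y_i,\pm\sigma_i$ form a lattice of spacing $\ell/4$. Fix a smooth odd function $\phi$ with $\phi'>0$ on $(-\ell/20,\ell/20)$ and $\phi=1$ on $[\ell/20,\infty)$. Put $\phi_i(y)=\phi(y-y_i)$, and $Q=\phi_i^2/2$ on $[\sigma_{i-1},\sigma_i]$. Then $Q$ is smooth and $\ell$-periodic.

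For $1\le i\le N$, take smooth $2$-periodic functions $\psi_i$ and $H_i$ as follows. The function $\psi_i$ equals $1$ near $y_i$ and is supported within $\ell/10$ of $y_i+2\Z$. The function $H_i$ is supported within $\ell/10$ of $\{\sigma_j\}_{j\in\Z}$, and will be chosen in Section 4 from a family that is bounded in every $C^j$. We put $H_{N+1}=H_1$ and
\[
\Phi(y,\bar y)=\sum_{i=1}^N\{\psi_i(y)H_i(\bar y)-H_i(y)\psi_i(\bar y)\},\qquad F_1(x,t)=\Phi_{12}(x-t,-x-t),
\]
where subscripts on $\Phi$ denote partial derivatives. Define $F^\ep$ by
\begin{align}
aF^\ep(x,t)=\ep^3F_1(x,t)+\ep^4\{Q'(x-t)-Q'(-x-t)\}.
\label{force}
\end{align}
It is odd in $x$ and $2$-periodic in $x$ and $t$. By the choice of supports, $\Phi$ vanishes near the lines $y+\bar y\in2\Z$. Hence $F_1=0$ for $t$ near $2\Z$. We assume
\begin{align}
\|F-F^\ep\|_{C^1([0,1]\times[0,2])}\le\ep^6,\qquad|\bar\rho-1|\le\ep^4,
\label{near}
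\end{align}
and extend $F$ to an odd $2$-periodic function of $x$. The extension may jump at $x\in\Z$.

\subsection{A change of coordinate}
We look for $2$-periodic solutions with $\rho$ even and $m$ odd. Their restrictions to $(0,1)$ satisfy the boundary condition. In regions of continuity, \eqref{euler} reads
\[
w_t+\lambda_2w_x=F,\qquad z_t+\lambda_1z_x=F,\qquad\lambda_2=1+aw+bz,\quad\lambda_1=-1+bw+az .
\]
We use the following classical facts on weak shocks \cite[Chapter 8]{D}. Near the rest state, a left state $(w_-,z_-)$ and a right state $(w_+,z_+)$ lie on the second Hugoniot curve exactly when
\begin{align}
z_--z_+=(w_--w_+)^3\,\mathcal R(w_-,w_+,z_+),
\label{hugoniot}
\end{align}
where $\mathcal R$ is smooth. The speed $\lambda_s$ is a smooth function of $(w_-,w_+,z_+)$, and equals the mean of $\lambda_2$ over the two states up to $O(|w_--w_+|^2)$. If $w_->w_+$, the jump is a Lax shock and satisfies all convex entropy inequalities. The $1$-shocks are the mirror images of these $2$-shocks.

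We replace $x$ by
\[
X=x+b\,\xi,\qquad\xi=\int_0^x(\rho-\bar\rho)\,dx .
\]
Thus $dX=J\,dx-bm\,dt$ with $J=1+b(\rho-\bar\rho)$, and a speed $\lambda$ becomes $J\lambda-bm$. From now on we write
\[
y=X-t,\qquad y^*=-X-t=-y-2t,
\]
so that $(y^*,t)$ is the mirror image of $(y,t)$. In the variables $(y,t)$, the speeds of $2$-characteristics and $2$-shocks are
\begin{align}
\begin{aligned}
V&=J\lambda_2-bm-1=aw+\cdots,\\
V_s&=J_+\lambda_s-bm_+-1=\tfrac a2(w_-+w_+)+\cdots .
\end{aligned}
\label{speeds}
\end{align}
The dots stand for smooth terms that are at least quadratic in the Riemann invariants or contain the factor $\bar\rho-1$. Indeed, to first order $\rho-1=(w-z)/2$ and $m=(w+z)/2$, so the terms linear in $z$ cancel. By the Rankine--Hugoniot condition for the mass, $V_s$ may equally be computed from the left state.

Conversely, given a small $2$-periodic function $w(y,t)$, define $z(y,t)=-w(y^*,t)$ and
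\begin{align}
\mathfrak m(t)=\frac12\int_0^2\frac{\rho-\bar\rho}J\,dX,\qquad
\xi=\int_0^X\Big(\frac{\rho-\bar\rho}J-\mathfrak m(t)\Big)dX .
\label{xi}
\end{align}
Then $\xi$ is odd and $2$-periodic in $X$, and $X\mapsto X-b\xi$ maps each interval $[j,j+1]$ onto itself.

\begin{lemma}\label{lem:back}
Suppose that $(w,z)$ is Lipschitz apart from finitely many Lipschitz curves per period, namely admissible $2$-shocks of speed $V_s$ and their mirror images. Suppose that, away from these curves,
\begin{align}
w_t+Vw_y=F(X-b\xi,t)\quad\text{a.e.}
\label{weq}
\end{align}
Then $\mathfrak m$ is constant. If $\mathfrak m=0$, then $u$, as a function of $x=X-b\xi$ and $t$, is an entropy weak solution of mass $\bar\rho$.
\end{lemma}
\begin{proof}
In the variables $(X,t)$, \eqref{weq} and its mirror image say that $w$ and $z$ are transported with the speeds $J\lambda_2-bm$ and $J\lambda_1-bm$, with the same source. Their difference gives $\rho_t+Jm_X-bm\rho_X=0$, that is,
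\begin{align}
\partial_t\frac{\rho-\bar\rho}J+\partial_X\frac mJ=0 .
\label{mass}
\end{align}
At a shock, $\dot X(\rho-\bar\rho)/J-m/J=\lambda_s(\rho-\bar\rho)-m$ has no jump. So \eqref{mass} holds in distributions, and $\mathfrak m$ is constant.

If $\mathfrak m=0$, then \eqref{mass} and oddness give $\xi_t=-m/J$. Hence $dx=(dX+bm\,dt)/J$. All speeds return to their Eulerian values, and $\int_0^1(\rho-\bar\rho)\,dx=\mathfrak m=0$.
\end{proof}

\subsection{Data and configurations}
Vectors $s\in\R^N$, and all families indexed by $1\le i\le N$ below, are extended $N$-periodically in $i$. For $|s_i|\le\ell/100$, let $Y_i(\cdot\,;s)$ be the increasing affine map of $[-\ell/2,\ell/2]$ onto $[\sigma_{i-1}+s_{i-1},\sigma_i+s_i]$.

Fix a smooth even weight $\omega$ on $[-\ell/2,\ell/2]$ with $1\le\omega\le2$, such that $\omega=1$ for $|\alpha|\le\ell/50$ and $\alpha\omega'(\alpha)>0$ elsewhere. For $f=(f_1,\dots,f_N)$, put $\|f\|=\max_i\operatorname{ess\,sup}|f_i|/\omega$. Let
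\[
\mathcal F=\{f\text{ Lipschitz on }[-\ell/2,\ell/2]:\ \|f\|\le L_0,\ \|f'\|\le L_1\},\qquad L=2L_0+6L_1+1 .
\]
The constants $L_0,L_1$ will be fixed in Section 3. Constants $C$ may depend on them, on $\gamma,N$, and on the bounds for $H_i$, but not on $\ep$.

\begin{definition}
A \emph{datum} is a pair $(f,s^0)$ with $f\in\mathcal F$ and $|s^0_i|\le\ell/200$. We write $\hat r_i=f_i\circ Y_i(\cdot\,;s^0)^{-1}$. A \emph{configuration} over this datum consists of
\begin{itemize}
\item Lipschitz functions $s_i(t)$ with $s(0)=s^0$ and $|\dot s_i|\le\ep^{5/2}$;
\item functions $r_{ik}:\R\times[0,2]\to[-L,L]$ $(i,k\in\Z)$, which are $L$-Lipschitz for the norm $|y|+|t|$ and satisfy $r_{i+N,k-N}(y+2,t)=r_{ik}(y,t)$.
\end{itemize}
\end{definition}

Let $S_i$ be the curve $y=\sigma_i+s_i(t)$, and let $\Omega_i$ be the closed strip between $S_{i-1}$ and $S_i$. Denote their mirror images by $S_i^*$ and $\Omega_i^*$. The sets $\Omega_{ik}=\Omega_i\cap\Omega_k^*$ are called \emph{cells}. Define
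\begin{align}
\begin{gathered}
aw_{ik}=\ep^2\phi_i+\ep^3(B+r_{ik}),\qquad z_{ik}(y,t)=-w_{ki}(y^*,t),\\
B=B_1+\tfrac\ep2Q(y^*),\qquad B_1=-\tfrac12\Phi_1(y,y^*).
\end{gathered}
\label{ansatz}
\end{align}
We write $w,z,r$ for the functions equal to $w_{ik},z_{ik},r_{ik}$ on $\Omega_{ik}$. The choice of $B$ gives, on $\Omega_i$,
\begin{align}
aF^\ep(X,t)=\ep^4\phi_i\phi_i'+\ep^3B_t .
\label{Beq}
\end{align}

We always compare two configurations for the same $\ep$, $F$ and $\bar\rho$. The symbol $\Delta$ denotes the difference of corresponding quantities, and
\[
D_0=\|\Delta f\|+|\Delta s^0|,\qquad D=D_0+\|\Delta s\|_\infty+\sup_{i,k}\|\Delta r_{ik}\|_\infty .
\]

\begin{definition}
A quantity that depends on the configuration, and possibly on further variables such as $(y,t)$, is \emph{tame} if it is bounded by $C$ and changes by at most $C(D+\text{change of the variables})$. For quantities defined cell by cell, we compare only points of cells with the same indices. Any tame quantity is written $\cO$. We write $\cO_*$ for a quantity of the form $\cO+\operatorname{sgn}(\sin\pi X)\,\cO$.
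\end{definition}

Mirror images and smooth functions of tame quantities are tame. The next lemma treats integrals. Its proof is in Appendix A.

\begin{lemma}\label{lem:tame}
Let $A$ and $A_1$ be tame cell by cell.

(a) The set of nonempty cells is the same for all configurations. Corresponding cells are within Hausdorff distance $C\|\Delta s\|_\infty$ of each other.

(b) The integral of $A$ in $y$ over an interval of bounded length is a tame function of $t$ and of the end points, without restriction to cells.

(c) For each of two configurations, let $y=\Gamma(t)$ be a curve in $\Omega_i$ with $|\dot\Gamma|\le1/2$, defined on a common time interval. Then
\[
\int\big|\Delta\{A(\Gamma(t),t)\}\big|\,dt\le C(D+\|\Delta\Gamma\|_\infty).
\]
The same holds for $A=\cO_*$.

(d) The number $\int_0^2\int_{y_i}^{y_{i+1}}A\,\partial_yA_1\,dy\,dt$ is tame, where the derivative is taken inside the cells.
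\end{lemma}

We now rewrite \eqref{weq} in terms of $r$. From \eqref{near}, \eqref{speeds} and \eqref{ansatz},
\begin{align}
V&=\ep^2\phi_i+\ep^3(B_1+r)+\ep^4\cO&&\text{on }\Omega_i,\label{V}\\
V_s&=\ep^3\{B_1+\tfrac12(r_-+r_+)\}+\ep^4\cO&&\text{on }S_i,\label{Vs}
\end{align}
where $r_\mp$ are the traces from the left and from the right. In \eqref{Vs} we used $\phi_i=1$ and $\phi_{i+1}=-1$ near $S_i$.

Let $U(y;s)=\phi_i(y)$ for $\sigma_{i-1}+s_{i-1}<y<\sigma_i+s_i$. The mean of $U$ over a period is $\sum_{j=1}^Ns_j$, so
\[
\Theta(y;s)=\int_0^y\Big(U(\bar y;s)-\sum_{j=1}^Ns_j\Big)d\bar y
\]
is $2$-periodic in $y$ and Lipschitz in $(y,s)$. On $\Omega_{ik}$ we have
\[
\frac{\rho-\bar\rho}J=\frac{\ep^2}{2a}\{\phi_i(y)+\phi_k(y^*)\}+\ep^3\cO .
\]
Lemma \ref{lem:tame}(b) then gives
\begin{align}
\mathfrak m=\frac{\ep^2}a\Big(\sum_{j=1}^Ns_j+\ep\cO\Big),\qquad
\xi=\frac{\ep^2}{2a}\{\Theta(y;s(t))-\Theta(y^*;s(t))\}+\ep^3\cO .
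\label{mxi}
\end{align}
By \eqref{near} and Taylor's formula,
\begin{gather}
aF(X-b\xi,t)=aF^\ep(X,t)+\ep^5E+\ep^6\cO_*,\nonumber\\
E=-\frac b{2a}\{\Theta(y;s(t))-\Theta(y^*;s(t))\}\,(\partial_xF_1)(X,t).
\label{E}
\end{gather}
Insert \eqref{ansatz} in \eqref{weq}, and use \eqref{Beq} and \eqref{V}. The terms $\ep^3B_t$ and $\ep^4\phi_i\phi_i'$ cancel, and \eqref{weq} becomes
\begin{align}
r_t+Vr_y=\ep^2G,\qquad G=-\phi_i'r-(\phi_iB_1)_y+E+\ep\cO_* .
\label{req}
\end{align}
The function $G$ contains no derivative of $r$.

The mirror image of \eqref{hugoniot} on $S_l$ is the following condition on $S_l^*\cap\Omega_i$:
\begin{align}
\begin{gathered}
r_{il}-r_{i,l+1}=\ep^3R_{il}(t),\\
R_{il}(t)=-a\ep^{-6}\big[(w_{li}-w_{l+1,i})^3\,\mathcal R(w_{li},w_{l+1,i},z_{l+1,i})\big](\sigma_l+s_l(t),t).
\end{gathered}
\label{jump}
\end{align}
The function $R_{il}$ is defined on all of $[0,2]$ and is tame. On $S_i$ we have $a(w_--w_+)=2\ep^2+O(\ep^3)>0$, so admissibility is automatic. It remains to solve \eqref{req}, \eqref{jump} and $\dot s_i=V_s$.

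\subsection{Construction during one round trip}
Fix a configuration and a point $P=(y,t)\in\Omega_i$. Let $\Gamma(\tau)$, $0\le\tau\le t$, solve $\dot\Gamma=V(\Gamma,\tau)$ with $\Gamma(t)=y$. By \eqref{V}, $V\ge\ep^2/2$ near $S_i$ and $V\le-\ep^2/2$ near $S_{i-1}$, whereas $|\dot s_j|\le\ep^{5/2}$. Hence this backward characteristic stays in $\Omega_i$. It crosses the curves $S_l^*$ transversally, so it is defined uniquely, cell after cell.

For two configurations and two points, Lemma \ref{lem:tame}(c) gives
\[
\|\Delta\Gamma\|_\infty\le|\Delta P|+C\ep^2(D+\|\Delta\Gamma\|_\infty)
\]
on the common time interval. Therefore
\begin{align}
\|\Delta\Gamma\|_\infty\le2|\Delta P|+C\ep^2D .
\label{Gamma}
\end{align}
In particular, integrals along $\Gamma$ of quantities $\cO_*$ are tame for $P$ in the whole strip $\Omega_i$.

Let $I_i$ be the finite set of indices $l$ for which $S_l^*$ meets $\Omega_i$. For $l\in I_i$, let $\tau_l(P)$ be the first time $\tau\in[0,t]$ at which
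\[
-\Gamma(\tau)-2\tau\le\sigma_l+s_l(\tau),
\]
and put $\tau_l=t$ if there is no such time. The difference of the two sides has derivative at most $-1$, so $\tau_l$ is tame on $\Omega_i$. Define
\begin{align}
s_i^\sharp(t)&=s_i^0+\int_0^tV_s|_{S_i}\,d\tau,\label{snew}\\
r_{ik}^\sharp(P)&=\hat r_i(\Gamma(0))+\ep^2\int_0^tG(\Gamma(\tau),\tau)\,d\tau+\ep^3\sum_{l\in I_i,\ l\ge k}R_{il}(\tau_l)\qquad(P\in\Omega_{ik}).\label{rnew}
\end{align}
We extend $r_{ik}^\sharp$ to $\R\times[0,2]$ by the formula $\min_{P_1\in\Omega_{ik}}\{r^\sharp_{ik}(P_1)+L|P-P_1|\}$, truncated to $[-L,L]$. For empty cells we put $r_{ik}^\sharp=0$.

\begin{proposition}\label{prop:solve}
For small $\ep$, the map $(s,r)\mapsto(s^\sharp,r^\sharp)$ has exactly one fixed point over each datum. It satisfies the hypotheses of Lemma \ref{lem:back}. For fixed points we have
\begin{align}
D\le CD_0,\qquad s(t)=s^0+\ep^3\cO .
\label{DD0}
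\end{align}
\end{proposition}
\begin{proof}
By \eqref{Vs} and Lemma \ref{lem:tame}(c), $|\dot s_i^\sharp|\le C\ep^3\le\ep^{5/2}$ and $s^\sharp=s^0+\ep^3\cO$.

Next, $|\hat r_i|\le2L_0$ and $\operatorname{Lip}\hat r_i\le3L_1$. So on corresponding cells, \eqref{Gamma} and \eqref{rnew} give
\[
|r^\sharp_{ik}|\le2L_0+C\ep^2\le L,\qquad|\Delta r^\sharp_{ik}|\le L|\Delta P|+C\ep^2D+CD_0 .
\]
Taking the two configurations equal, we see that $r^\sharp_{ik}$ is $L$-Lipschitz on its cell. Thus the extension agrees with it there, and $(s^\sharp,r^\sharp)$ is a configuration. By Lemma \ref{lem:tame}(a), for some $C_1\ge1$,
\[
\sup_{i,k}\|\Delta r_{ik}^\sharp\|_\infty\le C_1(\ep^2D+\|\Delta s\|_\infty+D_0),\qquad\|\Delta s^\sharp\|_\infty\le D_0+C_1\ep^3D .
\]
Over a fixed datum, the map therefore contracts the complete metric $\sup\|\Delta r_{ik}\|_\infty+4C_1\|\Delta s\|_\infty$ by the factor $1/2$. The same inequalities give $D\le CD_0$ for fixed points.

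At a fixed point, \eqref{snew} gives $\dot s_i=V_s$. Differentiating \eqref{rnew} along $\Gamma$ gives \eqref{req} a.e. On $S_k^*$ we have $\tau_k=t$, so \eqref{rnew} gives \eqref{jump}.
\end{proof}

\begin{remark}\label{rem:data}
At $t=0$ the strip $\Omega_i$ contains exactly one $1$-shock, with index $l=\max I_i$. The function $r(\cdot,0)$ equals $\hat r_i$ to the left of it and $\hat r_i+\ep^3R_{il}(0)$ to the right. The $N$ bounded numbers $R_{il}(0)$ are determined by \eqref{jump} at $t=0$, which is a contraction in these numbers with constant $O(\ep^4)$. Also $B(y,0)=B(y,2)=\ep Q(-y)/2$. Hence a datum determines $w(\cdot,0)$ independently of $F$ and $H_i$. Conversely, it is recovered from $w(\cdot,0)$ by removing the small jumps from $r$.
\end{remark}

From now on all configurations are fixed points. By \eqref{DD0}, a tame quantity is then bounded and Lipschitz as a function of the datum, uniformly in $\ep$.

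\section{The estimates of the period map}
Put $s^+=s(2)$. Let $f_i^+$ be obtained from $r(\cdot,2)$ on $\Omega_i$ by removing the jump at the $1$-shock, as in Remark \ref{rem:data}, and composing with $Y_i(\cdot\,;s^+)$. If $(f^+,s^+)$ is again a datum, it generates the state $w(\cdot,2)$, and the solution can be continued. We correct the shock positions by setting
\begin{align}
M_i(t)=s_i(t)+\frac\ep2\int_{y_i}^{y_{i+1}}r(y,t)\,dy,\qquad M_i=M_i(0),\quad M_i^+=M_i(2).
\label{M}
\end{align}

\begin{theorem}\label{thm:step}
There are $L_0,L_1,c_0>0$ such that, for small $\ep$,
\begin{gather}
\|f^+\|<L_0,\qquad\|(f^+)'\|<L_1,\label{inv}\\
\|\Delta f^+\|\le(1-c_0\ep^2)\|\Delta f\|+C\ep^2|\Delta s^0|,\label{contr}\\
M_i^+=M_i+\ep^3\Big\{\frac b{2a}\sum_{j=1}^N(H_{i+1}-H_i)(\sigma_j+M_j)+\ep\cO\Big\}\qquad(1\le i\le N).\label{slow}
\end{gather}
\end{theorem}

\subsection{Estimates of the profile}
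Write $Y=Y_i(\cdot\,;s^0)$ and $\beta=\phi_i(Y)/Y'$, so that $\beta'=\phi_i'(Y)\ge0$. We have $|Y(\alpha)-y_i-\alpha|\le\ell/100$. For $|\alpha|\le\ell/50$ this gives $\beta'>0$, while $\omega'=0$. For $|\alpha|>\ell/50$ it gives $\beta\omega'>0$. By compactness there is $c_0>0$, depending only on $\phi$ and $\omega$, such that
\begin{align}
\beta'+\beta\omega'/\omega\ge c_0 .
\label{weight}
\end{align}

Let $\Gamma$ be the backward characteristic from $(Y_i(\alpha;s^+),2)$. By \eqref{V}, \eqref{Gamma} and \eqref{DD0},
\[
\Gamma(\tau)=Y(\alpha)-\ep^2(2-\tau)\phi_i(Y(\alpha))+\ep^3\cO .
\]
Hence its foot $\chi(\alpha)=Y^{-1}(\Gamma(0))$ satisfies
\begin{align}
\chi=\alpha-2\ep^2\beta+\ep^3\cO,\qquad\tfrac12\le\chi'\le1+C\ep^3 .
\label{chi}
\end{align}

The $1$-shock in $\Omega_i$ at $t=2$ has the index $l_1=\min I_i$, and $\tau_{l_1}=2$ to the left of it. So on both sides of this shock, \eqref{rnew} gives
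\[
f_i^+(\alpha)=f_i(\chi)+\ep^2\int_0^2G(\Gamma(\tau),\tau)\,d\tau+\ep^3\Big\{\sum_{l\in I_i}R_{il}(\tau_l)-R_{il_1}(2)\Big\}.
\]
The braces are tame on the whole interval $|\alpha|\le\ell/2$. Using \eqref{rnew} once more along $\Gamma$, we find
\[
\int_0^2(\phi_i'r)(\Gamma(\tau),\tau)\,d\tau=2\beta'f_i(\chi)+\ep^2\cO .
\]
With \eqref{req}, this yields
\begin{align}
\begin{gathered}
f_i^+=(1-2\ep^2\beta')f_i(\chi)+\ep^2\mathcal G+\ep^3\cO,\\
\mathcal G(\alpha)=\int_0^2\{E-(\phi_iB_1)_y\}(\Gamma(\tau),\tau)\,d\tau .
\end{gathered}
\label{fplus}
\end{align}

The integrand of $\mathcal G$ is bounded and Lipschitz in $(y,s(\tau))$, with constants independent of $L_0$ and $L_1$. By \eqref{Gamma}, the same is true of the bounds for $\mathcal G$ and $\mathcal G'$. Moreover, by \eqref{Gamma}, \eqref{DD0} and \eqref{chi}, at a fixed $\alpha$ we have
\begin{align}
|\Delta\mathcal G|\le C(|\Delta s^0|+\ep^2D_0),\qquad|\Delta\chi|\le C(\ep^2|\Delta s^0|+\ep^3D_0).
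\label{DG}
\end{align}
From \eqref{weight} and \eqref{chi},
\begin{align}
(1-2\ep^2\beta')\max\{1,\chi'\}\frac{\omega(\chi)}{\omega(\alpha)}\le1-2c_0\ep^2+C\ep^3\le1-\tfrac32c_0\ep^2 .
\label{factor}
\end{align}

Apply \eqref{factor} to \eqref{fplus} and to its derivative in $\alpha$. There is a constant $C_0$ independent of $L_0,L_1$ such that, once $\ep$ is small in terms of $L_0,L_1$,
\[
\|f^+\|\le(1-c_0\ep^2)L_0+C_0\ep^2,\qquad\|(f^+)'\|\le(1-c_0\ep^2)L_1+C_0(1+L_0)\ep^2 .
\]
The choice $L_0=2C_0/c_0$ and $L_1=2C_0(1+L_0)/c_0$ proves \eqref{inv}.

Finally, take the difference of \eqref{fplus} for two data. By \eqref{DG}, \eqref{factor} and the Lipschitz bound on $f$,
\[
\|\Delta f^+\|\le(1-\tfrac32c_0\ep^2)\|\Delta f\|+C\ep^2|\Delta s^0|+C\ep^3D_0 .
\]
This proves \eqref{contr}.

\subsection{Estimates of the shock positions}
By \eqref{V} and \eqref{req}, inside the cells we have
\[
r_t=-\ep^2\{U(r+B_1)\}_y+\ep^2E+\ep^3\cO\,r_y+\ep^3\cO_*,\qquad U=U(y;s(t)).
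\]
Integrate this over $y_i<y<y_{i+1}$, $0<t<2$. The last two terms contribute $\ep^3\cO$, by Lemma \ref{lem:tame}(d) and the definition of tameness.

The boundary terms on the curves $S_l^*$ are also $\ep^3\cO$. Indeed, the jump of $r$ there is $\ep^3R_{il}$ or $\ep^3R_{i+1,l}$, and the time intervals concerned have tame end points. By \eqref{Vs} and Lemma \ref{lem:tame}(c), the term $\int\dot s_i(r_--r_+)\,dt$ due to the motion of $S_i$ is $\ep^3\cO$ as well.

Since $U$ vanishes at $y_i$ and $y_{i+1}$, and has the traces $1$ and $-1$ on $S_i$, we obtain
\[
\Big[\int_{y_i}^{y_{i+1}}r\,dy\Big]_{t=0}^{t=2}=-\ep^2\int_0^2(2B_1+r_-+r_+)\big|_{S_i}\,dt+\ep^2\int_0^2\!\!\int_{y_i}^{y_{i+1}}E\,dy\,dt+\ep^3\cO .
\]
After multiplication by $\ep/2$, the first term on the right cancels the leading term of $s_i^+-s_i^0$ given by \eqref{Vs}. Thus
\begin{align}
M_i^+-M_i=\frac{\ep^3}2\int_0^2\!\!\int_{y_i}^{y_{i+1}}E\,dy\,dt+\ep^4\cO .
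\label{ME}
\end{align}

The derivative $\partial_{s_j}\Theta(\cdot\,;s)$ is a sawtooth function which depends on $s$ in a Lipschitz way in $L^1_{\rm loc}$. So the inner integral in \eqref{ME} is a $C^{1,1}$ function of $s(t)$, uniformly in $t$. By \eqref{DD0}, we may therefore replace $s(t)$ by $s^0$ in $E$, changing the double integral by $\ep^3\cO$.

We compute the resulting integral. Put $K=\Phi_1-\Phi_2$, so that $\partial_xF_1=K_{12}(y,y^*)$. For $y$ near $y_i$ we have $\Phi(y,\bar y)=H_i(\bar y)$, and hence $K(y_i,\bar y)=-H_i'(\bar y)$. For fixed $y$, the integral in $t$ over $[0,2]$ of a $2$-periodic function of $y^*$ equals its integral over one period. The term of \eqref{E} containing $\Theta(y;s^0)$ then drops out, because $K_{12}$ has zero mean in $\bar y$. We are left with
\begin{align*}
\int_0^2\!\!\int_{y_i}^{y_{i+1}}E\,dy\,dt
&=\frac b{2a}\int_0^2\Theta(\bar y;s^0)\{K_2(y_{i+1},\bar y)-K_2(y_i,\bar y)\}\,d\bar y\\
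&=\frac b{2a}\int_0^2\Theta(\bar y;s^0)\,(H_i-H_{i+1})''(\bar y)\,d\bar y\\
&=\frac ba\sum_{j=1}^N(H_{i+1}-H_i)(\sigma_j+s_j^0).
\end{align*}
In the last step we used that, near the supports of the $H_i$, the distribution $\Theta''$ is the sum of the point masses $-2$ at the points $\sigma_j+s_j^0$. Since $s_j^0=M_j+\ep\cO$, \eqref{slow} follows. This completes the proof of Theorem \ref{thm:step}.\qed

\section{Proof of Theorems \ref{thm:main}--\ref{thm:every}}
\subsection{Choice of the force}
Approximate $Z$ in $C^1$ by a field which is polynomial in $q$, with smooth $1$-periodic coefficients. We take constant coefficients if $Z$ is autonomous. We make the error smaller than $\delta$, and so small that the field still points inward and $\cT$ changes by less than $\delta/2$ in $W^{1,\infty}$. Until the end of Section 4.2, $Z$ and $\cT$ refer to this new field.

Powers of linear forms span the space of polynomials. Hence, for some $N$,
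\[
Z(q,\tau)=\sum_{j=1}^{N-1}Z_j(e_j\cdot q,\tau),
\]
where $e_j\in\R^d$, the vectors $e_1,\dots,e_d$ are the standard basis, and each $Z_j$ is polynomial in its first argument. Put
\[
\Lambda=1+\sup_\tau\operatorname{Lip}_{\BB}Z(\cdot,\tau),\qquad h=\ep^3=1/n .
\]
For $M=(M_1,\dots,M_{N-1})$ we use the coordinates $(q,\nu)$ defined by
\begin{align}
M_j=\kappa_0(e_j\cdot q+\ep^{1/2}\nu_j),\qquad\nu_1=\dots=\nu_d=0 .
\label{coords}
\end{align}
Here $\kappa_0>0$ is fixed so that $\sum|M_j|\le\ell/400$ when $|q|,|\nu|\le1$ and $\ep\le1$. For $1\le i\le N-1$, set
\[
W_i(M,\tau)=\kappa_0\,e_i\cdot\sum_{j=1}^{N-1}Z_j(M_j/\kappa_0,\tau)-4\Lambda\{M_i-e_i\cdot(M_1,\dots,M_d)\}.
\]
This field has the form $\sum_jW_{ij}(M_j,\tau)$.

On the time interval $[2k,2k+2]$, choose $H_1=0$, let all $H_i$ vanish within $\ell/10$ of $\sigma_N$, and require
\begin{align}
(H_{i+1}-H_i)(\sigma_j+\varsigma)=\frac{2a}b\,W_{ij}(\varsigma,kh)\qquad(i,j\le N-1,\ |\varsigma|\le\ell/100).
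\label{chooseH}
\end{align}
This is achieved with one fixed cutoff function, and it is the only place where $\gamma\ne3$ is used. Let $F_n$ be the force \eqref{force} with these choices. It is smooth, because $F_1$ vanishes near $t\in2\Z$. It has period $T$ and satisfies $\|F_n\|_{C^j}\le C_j/n$. Condition \eqref{open} gives \eqref{near} on each interval $[2k,2k+2]$.

Given $f\in\mathcal F$ and $\sum|M_j|\le\ell/400$, there is exactly one datum $(f,s^0)$ with these $M_j$ and with $\mathfrak m=0$. Indeed, by \eqref{mxi} and \eqref{M}, the equations read
\[
s^0_j=M_j+\ep\cO\quad(j\le N-1),\qquad s^0_N=-\sum_{j<N}M_j+\ep\cO,
\]
and they define a contraction on the cube $|s_j^0|\le\ell/200$. The solution satisfies
\begin{align}
|s_j^0|\le\ell/400+C\ep,\qquad|\Delta s^0|\le C(|\Delta M|+\ep\|\Delta f\|).
\label{sM}
\end{align}

Let $\zeta=(\nu,f)$ range over $\mathcal Z=\{|\nu|\le1\}\times\mathcal F$, which is compact in the uniform norm. To each $(q,\zeta)\in\BB\times\mathcal Z$ there corresponds a function $u_0\in\mathcal S_N(\bar\rho)$, and this correspondence is one-to-one by Remark \ref{rem:data}. We define $\cU$ to be the set of these functions. For two of them,
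\begin{align}
\|\Delta u_0\|_{L^1}\le CD_0,\qquad|\Delta q|\le C(n)\|\Delta u_0\|_{L^1}.
\label{L1}
\end{align}
The first inequality holds because $u$ is tame cell by cell, the number of jumps is bounded, and $x=X-b\xi$ is bi-Lipschitz in $X$ with $\xi$ tame. For the second, note that $M_i$ is an affine function of $\int_{y_i}^{y_{i+1}}w\,dX$. This is the integral of $wJ\,dx$ between two points that are Lipschitz functions of $\rho_0\in L^1$.

It follows that $\BB\times\mathcal Z$ is homeomorphic to $\cU\subset L^1$. We identify the two sets.

\subsection{Existence of an attracting invariant manifold}
By \eqref{slow} and \eqref{coords}--\eqref{sM}, the evolution from $t=2k$ to $t=2k+2$ has the form
\begin{align}
q^+=q+h\{Z(q,kh)+\ep^{1/2}\cO\},\qquad\nu^+=(1-4\Lambda h)\nu+h\ep^{1/2}\cO .
\label{step}
\end{align}
Here $\cO$ is bounded and Lipschitz in $(q,\zeta)$, uniformly in $\ep$ and $k$.

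Since $Z$ points strictly inward, \eqref{inv} and \eqref{step} give, for large $n$,
\begin{align}
|q^+|<1,\qquad|\nu^+|<1,\qquad\|f^+\|<L_0,\qquad\|(f^+)'\|<L_1 .
\label{strict}
\end{align}
Also $\mathfrak m$ remains zero, and $|s_j^+|\le\ell/200$ by \eqref{DD0} and \eqref{sM}. So each step maps $\cU$ continuously into itself, and Lemma \ref{lem:back} yields a global entropy weak solution.

Any element of $\mathcal S_N(\bar\rho)$ close to a point of $\cU$ has coordinates $(q,\nu,f)$, obtained by reflection and Remark \ref{rem:data}. The four quantities in \eqref{strict} are continuous on such a neighbourhood. Hence the image of $\cU$ lies in the interior of $\cU$. Together with \eqref{ansatz}, this proves (A).

Put $|\zeta|=\max\{|\nu|,\|f\|/L_2\}$ with a large constant $L_2$, and let $\mathsf d=\max\{|\Delta q|,|\Delta\zeta|\}$. From \eqref{contr}, \eqref{coords} and \eqref{sM},
\[
\|\Delta f^+\|/L_2\le(1-c_0\ep^2+C\ep^2/L_2+C\ep^{5/2})\,\mathsf d,
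\]
where $C$ does not depend on $L_2$. We fix $L_2$ so that the right side is at most $(1-c_0\ep^2/2)\mathsf d$ for small $\ep$. Since $h\ll\ep^2$, this and \eqref{step} imply
\begin{align}
|\Delta q^+-\Delta q|\le\Lambda h\,\mathsf d,\qquad|\Delta\zeta^+|\le(1-3\Lambda h)\,\mathsf d .
\label{cone}
\end{align}

We now apply Hadamard's graph transform (compare \cite{HPS}). Extend each step to $\R^d\times\mathcal Z$ by evaluating $q^+-q$ and $\zeta^+$ at $(\pi q,\zeta)$, where $\pi$ is the nearest point projection onto $\BB$. The inequalities \eqref{cone} remain valid.

Let $g:\R^d\to\mathcal Z$ be $1$-Lipschitz. By \eqref{cone}, the map $q\mapsto q^+(q,g(q))$ is a homeomorphism of $\R^d$ with $|\Delta q^+|\ge(1-\Lambda h)|\Delta q|$. So the image of the graph of $g$ is the graph of a $1$-Lipschitz map $g^+$. Comparing the images of $(q,\zeta)$ and $(q,g(q))$ by \eqref{cone}, we get
\begin{align}
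|\zeta^+-g^+(q^+)|\le(1-2\Lambda h)\,|\zeta-g(q)| .
\label{attract}
\end{align}
Thus $g\mapsto g^+$ is a contraction in the uniform norm, and the composition of $T/2$ consecutive steps has a fixed graph $g_0$.

Define $\iota(q)=(q,g_0(q))$ for $q\in\BB$. It is bi-Lipschitz by \eqref{L1}, and its image is invariant by \eqref{strict}. Since $\Lambda\ge1$, \eqref{L1} and \eqref{attract} give the estimate in (B).

On any $1$-Lipschitz graph, the $k$-th step acts on $q\in\BB$ by a bi-Lipschitz map
\begin{align}
q\mapsto q+h\{Z(q,kh)+e(q)\},\qquad\|e\|_{W^{1,\infty}}\le C\ep^{1/2}.
\label{euler-scheme}
\end{align}
For bi-Lipschitz maps the chain rule holds a.e. So $n=1/h$ consecutive maps \eqref{euler-scheme}, and their derivatives, form the Euler scheme for $Z$ and its variational equation, with an error $O(h\ep^{1/2})$ per step. By the discrete Gronwall inequality, their composition differs from $\cT$ by $O(\ep^{1/2})$ in $W^{1,\infty}(\BB)$. This proves (C), and with it Theorem \ref{thm:main}.\qed

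\begin{remark}\label{rem:graphs}
The last argument applies to every $1$-Lipschitz graph, in particular to each slice $\zeta=\text{const}$ and to all its images.
\end{remark}

\subsection{Proof of Theorem \ref{thm:chaos}}
Let $\Sigma$ be the unit tangent bundle of a closed oriented hyperbolic surface. Its geodesic flow expands the unstable horocycle field $e^u$ exponentially, and has bounded derivative for positive times on an invariant complement of $e^u$ \cite[Chapter 17]{KH}. Embed $\Sigma$ in the interior of $\BB\subset\R^7$. Extend the geodesic field to a tubular neighbourhood so that its flow maps normal fibres to normal fibres and contracts them. Multiply it by a large constant, and extend it to an inward pointing field $Z$ on $\BB$ which equals $-(q-q_j)$ near $N_0$ further points $q_j$.

{\it Proof of (i).}
For small $\delta$ and large $n$, \eqref{euler-scheme} shows that $\iota^{-1}\cP\iota$ maps a fixed small ball around $q_j$ into itself, with Lipschitz constant at most $1-h/2$. It has a fixed point $\bar q_j$ there, which gives a solution of period $2$. For a nearby point $(q,\zeta)$, \eqref{cone} gives
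\[
|q^+-\bar q_j|\le(1-h/2)|q-\bar q_j|+\Lambda h|\zeta-g_0(q)| .
\]
Together with \eqref{attract}, this proves exponential stability.

{\it Proof of (ii).}
Extend $e^u$ continuously to a neighbourhood of $\Sigma$. By the choice of $Z$, there are a thin open tube $\mathcal N\supset\Sigma$ with $\cT(\overline{\mathcal N})\subset\mathcal N$ and a field of narrow one-sided cones around $e^u$, such that $D\cT$ maps each cone into a cone of half the aperture and expands its vectors by a factor at least $5$.

Call a Lipschitz curve in $\mathcal N$ \emph{unstable} if its tangent lies in the cones a.e. For small $\delta$, any map within $\delta$ of $\cT$ in $W^{1,\infty}$ sends unstable curves to unstable curves and multiplies lengths by at least $4$. Fix $\eta>0$ so that an unstable curve of length $l\le3\eta$ has end points at distance at least $l/2$.

Apply this to $\iota^{-1}\cP^n\iota$. The image of an unstable curve of length $\eta$ contains one of length $3\eta$. Its first and last thirds are at distance at least $\eta/2$ from each other. Repeating this $j$ times gives $2^j$ orbit segments which are $\eta/2$-separated. Hence the entropy of $\cP^n|_\cM$ is at least $\log2$.

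Let $\cU_1=\{(q,\zeta):q\in\mathcal N\}$. It contains $\cP^n\cU_1$, so it has nonempty interior in $\mathcal S_N(\bar\rho)$ by (A). From any point of $\cU_1$, draw an arbitrarily short unstable curve in the slice $\zeta=\text{const}$. By Remark \ref{rem:graphs}, the $q$-projections of its images under $\cP^{jn}$ are unstable curves whose lengths tend to infinity. So some point of the curve separates from the initial point by $\eta/2$ in the coordinate $q$. By \eqref{L1}, this gives the constant $\eta_0$.

Finally, if the orbit of $u_0\in\cU_1$ approaches a periodic orbit, then $u_0$ lies in one of the countably many relatively closed sets
\[
\mathcal E_{i,j_0}=\big\{u_0\in\cU_1:\ |q(\cP^{(j+i)n}u_0)-q(\cP^{jn}u_0)|\le\eta/10\ \text{ for all }j\ge j_0\big\},\qquad i\ge1 .
\]
Suppose that one of these sets has an interior point. Then it contains an unstable curve in a slice. For large $j$, choose a subarc whose projected image under $\cP^{(j+i)n}$ has length $\eta$. Its projected image under $\cP^{jn}$ has length at most $\eta/4$. Comparing the end points gives $\eta/2\le\eta/4+\eta/5$, a contradiction. So the union of the sets $\mathcal E_{i,j_0}$ is meagre.

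{\it Proof of (iii).}
Take $d=2$. Smale's horseshoe map \cite{S} on a small square is the end map of a smooth isotopy supported in $|q|<1/2$. Let $Z$ be a time periodic field which generates this isotopy, plus an inward radial field supported in $|q|>1/2$. Near two disjoint closed strips, $\cT$ is affine, contracts the first coordinate and expands the second. For each sequence in $\{0,1\}^{\Z}$ there is a unique orbit $(\bar q_k)$ of $\cT$ which visits the strips in that order.

An orbit $(\bar q_k+p_k)$ of $\Psi=\iota^{-1}\cP\iota$ close to it is a small solution of
\[
p_{k+1}=D\cT(\bar q_k)p_k+(\Psi-\cT)(\bar q_k+p_k)\qquad(k\in\Z).
\]
Solve the first component forward and the second backward. For small $\delta$, (C) makes this a contraction on a small ball of $\ell^\infty$. By uniqueness and compactness, $\bar q_0+p_0$ depends continuously on the sequence and intertwines the shift with $\Psi$. Different sequences give different points, since $\Psi$ is injective and the strips are separated. This is the required conjugacy.\qed

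\subsection{Proof of Theorem \ref{thm:every}}
Take the field $Z$ of Theorem \ref{thm:chaos}(i),(ii) and $F=F_n$. We regard the solutions as $2$-periodic functions on $\R$, symmetric about every integer. For a positive integer $j$ and $\rho_*>0$, the pair
\[
(\rho_*\rho,\ \rho_*^\theta v)(jx,\ j\rho_*^\theta t)
\]
is the density and velocity of an entropy weak solution of \eqref{euler}--\eqref{IB} with the smooth force $j\rho_*^{2\theta}F_n(jx,j\rho_*^\theta t)$. Its mass is $\rho_*$ times the original mass, and the period of the new force is $2/(j\rho_*^\theta)$.

By Dirichlet's approximation theorem, there are arbitrarily large $j$ and positive integers $k$ with $|jT\bar\rho^\theta/2-k|\le1/j$. Define $\rho_*$ by $\rho_*^\theta=2k/(jT)$. Then the new force has period $T/k$, and
\[
\bar\rho/\rho_*=1+O(j^{-2}).
\]
Let $n$ be the integer part of $j^{5/4}$. For large $j$ we have $|\bar\rho/\rho_*-1|\le n^{-4/3}$, so Theorem \ref{thm:chaos} applies with the mass $\bar\rho/\rho_*$. The new force has size $O(j/n)=O(j^{-1/4})$, which is less than $\kappa$ for large $j$. On the rescaled set $\cM$, the map over the time $T$ is conjugate to $\cP^k$. It has at least $N_0$ fixed points and positive topological entropy.\qed

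\section{Open problem}
We have proved attraction only for data that already contain the $N$ shocks. We do not know whether $\cM$ attracts smooth data, such as the gas at rest. For general periods, Theorem \ref{thm:every} uses solutions with an additional spatial symmetry, and we make no claim about their stability under perturbations that break it.

When $\gamma=3$ the coupling in \eqref{slow} vanishes, and our method gives no information.

Finally, our forces form open sets, but they are specially designed. It remains to decide whether a small generic force has a unique attracting periodic solution, and whether a simple force, such as a strong sinusoidal one, produces chaos.

\appendix
\section{Proof of Lemma \ref{lem:tame}}
{\it Proof of (a).}
The curves $S_i$ and $S_k^*$ cross when
\[
t=-\tfrac12\{\sigma_i+\sigma_k+s_i(t)+s_k(t)\}.
\]
Since $\sigma_i+\sigma_k\in(\Z+\frac14)\ell$ and $|s_j|\le\ell/100$, such a time is at distance more than $\ell/10$ from $0$ and from $2=N\ell$. So the curves $S_i$, $S_k^*$ and the lines $t=0,2$ cross in the same pattern for all configurations, and no three of them meet at a point.

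In the $(X,t)$-plane these curves have slopes close to $1$, $-1$ and $0$, so all crossings are uniformly transversal. Consequently, the vertices and sides of a cell move by at most $C\|\Delta s\|_\infty$ when the configuration is changed. A point of one cell that is not in the corresponding cell lies within $C\|\Delta s\|_\infty$ of a side. This proves (a).

{\it Proof of (b).}
Compare two configurations at times $t$ and $\tilde t$. The set of $y$ for which $(y,t)$ and $(y,\tilde t)$ lie in cells with different indices has measure at most $C(D+|t-\tilde t|)$ on bounded intervals. On this set, and near the end points, we use the bound on $A$. Elsewhere we use its Lipschitz estimate.

{\it Proof of (c).}
The function $-\Gamma(t)-2t-\sigma_k-s_k(t)$ has derivative at most $-1$. It changes by at most $D+\|\Delta\Gamma\|_\infty$ when we pass to the other configuration and curve. Hence the two curves lie in cells with different indices only on a set of times of measure at most $C(D+\|\Delta\Gamma\|_\infty)$. We conclude as in (b).

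Since $X=\Gamma(t)+t$ has derivative at least $1/2$, the same bound holds for the set of times at which the two values of $\operatorname{sgn}(\sin\pi X)$ differ. This treats $A=\cO_*$.

{\it Proof of (d).}
The integrand is bounded, because $A_1$ is Lipschitz on each cell. Fix $t$, and mark the second configuration by a tilde. Outside a set of measure $CD$, the interval $(y_i,y_{i+1})$ splits into a bounded number of intervals on which the cell indices of the two configurations agree. On each of them,
\[
A\,\partial_yA_1-\tilde A\,\partial_y\tilde A_1=(A-\tilde A)\,\partial_yA_1+\tilde A\,\partial_y(A_1-\tilde A_1).
\]
The first term is $O(D)$. After an integration by parts, the integral of the second is bounded by $C\sup|A_1-\tilde A_1|\le CD$. Integration in $t$ completes the proof.\qed

\end{document}
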